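\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\Lip}{\mathrm{Lip}(1)}

\title{Poisson approximation by approximate size-bias coupling: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pianoforte and Schulte used approximate size-bias couplings to bound the error of Poisson approximation in total variation distance, in Wasserstein distance and at single values of the distribution function. This note gives a short proof of their theorem that quotes no result from Stein's method. Each increment of the solution of the Stein equation is expressed through one random variable, whose mean and variance can be read off from two polynomial solutions. All the required Stein factors follow from this, and three coefficients in the theorem become smaller.
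\end{abstract}

\section{Introduction and main results}

Throughout, $X$ is a random variable with values in $\N_0=\N\cup\{0\}$, and $P_\lambda$ has the Poisson distribution with parameter $\lambda\in(0,\infty)$. Pianoforte and Schulte \cite{PS} showed that one coupling of $X$ controls the total variation distance
$$
d_{TV}(X,P_\lambda)=\sup_{A\subset\N_0}|\BP(X\in A)-\BP(P_\lambda\in A)|,
$$
the Wasserstein distance
$$
d_W(X,P_\lambda)=\sup_{g\in\Lip}|\BE[g(X)]-\BE[g(P_\lambda)]|
$$
and, with a better dependence on $\lambda$, the differences $|\BP(X\le v)-\BP(P_\lambda\le v)|$ for $v\in\N_0$. Here $\Lip$ consists of the functions $g:\N_0\to\R$ with $|g(i)-g(j)|\le|i-j|$ for all $i,j$. From the case $v=0$ they obtained rates in the Kolmogorov distance for extremes in stochastic geometry. Our aim is a simple and self-contained proof of their main result, \cite[Theorem 1.3]{PS}.

We write $a\wedge b=\min\{a,b\}$ and $Z_-=\max\{-Z,0\}$. If $\lambda=\BE[X]$ and $i\BP(X=i)=\lambda\BP(X+Z+1=i)$ for all $i\in\N$, then $X+Z+1$ is called a size-bias coupling of $X$. In the theorem these identities may fail, and the numbers $q_i$ record by how much.

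\begin{theorem}\label{thm:main}
Suppose that $(X,Z)$ is a random vector in $\N_0\times\Z$ and that $\lambda\in(0,\infty)$. Put
\begin{equation}\label{eq:q}
q_{i-1}=i\BP(X=i)-\lambda\BP(X+Z=i-1),\quad i\in\N.
\end{equation}
Then
\begin{align}
d_{TV}(X,P_\lambda)&\le(1\wedge\lambda)\BE[|Z|]+\Big(1\wedge\frac1{\sqrt\lambda}\Big)\sum_{i=0}^\infty|q_i|,\label{eq:TV}\\
d_W(X,P_\lambda)&\le\lambda\BE[|Z|]+\sum_{i=0}^\infty|q_i|.\label{eq:W1}
\end{align}
Under the additional assumption $\BP(X+Z\ge0)=1$, the following bounds hold for all $m\in\N_0$ and $v\in\N$:
\begin{equation}\label{eq:W2}
d_W(X,P_\lambda)\le(\sqrt\lambda\wedge\lambda)\BE[|Z|]+\sum_{i=0}^\infty|q_i|,
\end{equation}
\begin{equation}\label{eq:zero}
\begin{split}
&|\BP(X=0)-\BP(P_\lambda=0)|\\
&\quad\le\frac{m!}{\lambda^m}\BE[|Z|]+\sum_{k=0}^{m-1}\Big(\frac{\lambda}{(k+1)^2}\wedge\frac{k!}{\lambda^k}\Big)\BE\big[|Z|\mathbf 1\{X-Z_-=k\}\big]\\
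&\qquad+\Big(1\wedge\frac1\lambda\Big)|q_0|+\Big(1\wedge\frac1{\lambda^2}\Big)\sum_{i=1}^\infty|q_i|,
\end{split}
\end{equation}
\begin{equation}\label{eq:cdf}
\begin{split}
&|\BP(X\le v)-\BP(P_\lambda\le v)|\\
&\quad\le\frac{v+1}{\lambda}\BE[|Z|]+\BE\big[|Z|\mathbf 1\{X-Z_-\le v\}\big]+\Big(1\wedge\frac1{\sqrt\lambda}\Big)\sum_{i=0}^\infty|q_i|.
\end{split}
\end{equation}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] The statement of \cite[Theorem 1.3]{PS} differs only in three larger coefficients. It has $1.1437\sqrt\lambda$ instead of $\sqrt\lambda$ in \eqref{eq:W2}, $\lambda/(k+1)$ instead of $\lambda/(k+1)^2$ in \eqref{eq:zero}, and $(v+1)^2$ instead of $v+1$ in \eqref{eq:cdf}. Hence it follows from Theorem \ref{thm:main}.
\item[(ii)] If $\lambda=\BE[X]$ and all $q_i$ vanish, summing \eqref{eq:q} gives $\BP(X+Z\ge0)=1$. Thus the result for exact size-bias couplings, \cite[Theorem 1.1]{PS}, is covered too. In this case \eqref{eq:TV} is well known; see \cite{BHJ} and \cite[Theorem 4.13]{Ross}.
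\end{itemize}
\end{remark}

The difficulty of the theorem lies in the Stein factors, that is, in the bounds on the solution $f_g$ of Chen's Stein equation \cite{Chen}. The proof in \cite{PS} draws on three separate groups of them. The factors for general indicator functions are quoted from \cite[Lemma 4.4]{Ross}. Those for the sets $\{0,\dots,v\}$ are derived from power series in \cite[Lemma 2.4]{PS}. Those for Lipschitz functions are quoted from Barbour and Xia \cite{BX}, who write $f_g$ as a time integral over an immigration-death process, couple copies of that process and estimate the largest Poisson probability. Cloez and Delplancke \cite{CD} treat such factors by semigroup intertwinings. Liao, Ma and Xia \cite{LMX} refine the argument of \cite{BX} with Stirling's formula and a numerical computation, and lower $1.1437$ to $1.064$ for $\lambda>1$.

We obtain all three groups from one lemma. For $i\in\N$, let $Y_i$ be distributed as the mixture with mean $i$ of the laws of $P_\lambda$ given $P_\lambda<i$ and given $P_\lambda\ge i$. Lemma \ref{lem:rep} shows that
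\begin{equation}\label{eq:idea}
\lambda\big(f_g(i+1)-f_g(i)\big)=g(i)-\BE[g(Y_i)]\quad\text{and}\quad\mathrm{Var}(Y_i)=\lambda.
\end{equation}
The increment bound for indicators then says that probabilities lie in $[0,1]$, the one for Lipschitz functions is the Cauchy--Schwarz inequality, and those for $\{0,\dots,v\}$ are bounds on $\BP(Y_i\le v)$. No Markov process, series expansion or Stirling-type estimate is needed.

Several ingredients are known. Formula \eqref{eq:f} below is a rewriting of the usual explicit solution; for related representations see \cite{ERS,ES,RS}. That $Y_i$ has a non-negative distribution corresponds to the sign pattern of the increments found by Barbour and Eagleson \cite{BE}, which was extended in \cite{BrX} and applied to Lipschitz functions in \cite{BX}; see \cite{Eich} for a recent treatment of the indicator factors by Mills ratios. This pattern is usually deduced from the monotonicity of ratios of Poisson probabilities, whereas here it is forced by $\BE[Y_i]=i$. The bounds of Lemma \ref{lem:uniform} are known, except possibly for the constant in the last bound of \eqref{eq:lip}; for singletons compare \cite[Lemma 3.7]{Roe}. Proposition \ref{prop:identity} is the standard size-bias computation with the remainder introduced in \cite{PS}. What we have not seen elsewhere is the derivation of the Stein factors from the mixture and its two moments in \eqref{eq:idea}.

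The next section contains the entire proof.

\section{Proof of the main results}

For $g:\N_0\to\R$ with $\BE[|g(P_\lambda)|]<\infty$, define $f_g:\Z\to\R$ by $f_g(i)=0$ for $i\le0$ and, recursively, by the Stein equation
\begin{equation}\label{eq:stein}
\lambda f_g(i+1)-if_g(i)=g(i)-\BE[g(P_\lambda)],\quad i\in\N_0.
\end{equation}
We write $\Delta f_g(i)=f_g(i+1)-f_g(i)$, and $f_A$ for $f_{\mathbf 1_A}$. Since $\BE[P_\lambda]=\lambda$ and $\BE[P_\lambda^2]=\lambda^2+\lambda$, substitution in \eqref{eq:stein} shows that, for $i\in\N$,
\begin{equation}\label{eq:poly}
f_g(i)=1\ \text{ if } g(j)=-j,\qquad f_g(i)=i+\lambda\ \text{ if } g(j)=-j^2.
\end{equation}
Put $\pi_j=\BP(P_\lambda=j)$, so that $\lambda\pi_j=(j+1)\pi_{j+1}$. For $i\in\N$, let $L_i$ and $U_i$ be independent and distributed as $P_\lambda$ given $P_\lambda<i$ and given $P_\lambda\ge i$, respectively, and set $D_i=\BE[U_i-L_i]>0$.

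\begin{lemma}\label{lem:rep}
For every $i\in\N$ there is a random variable $Y_i$ with mean $i$ and variance $\lambda$, whose law is a mixture of the laws of $L_i$ and $U_i$, such that for all $g$ as above,
\begin{align}
f_g(i)&=\BE[g(L_i)-g(U_i)]/D_i,\label{eq:f}\\
\lambda\Delta f_g(i)&=g(i)-\BE[g(Y_i)].\label{eq:df}
\end{align}
Identity \eqref{eq:df} also holds for $i=0$, with $Y_0=P_\lambda$.
\end{lemma}

\begin{proof}
The last claim is \eqref{eq:stein} for $i=0$. Let $i\in\N$ and $p=\BP(P_\lambda<i)$, so that $\BE[g(P_\lambda)]=p\BE[g(L_i)]+(1-p)\BE[g(U_i)]$. Multiply \eqref{eq:stein} at $j$ by $\pi_j$ and sum over $j<i$. The left-hand side telescopes, and we get
$$
i\pi_if_g(i)=p\big(\BE[g(L_i)]-\BE[g(P_\lambda)]\big)=p(1-p)\BE[g(L_i)-g(U_i)].
$$
For $g(j)=-j$ this reads $i\pi_i=p(1-p)D_i$ by \eqref{eq:poly}, and \eqref{eq:f} follows.

By \eqref{eq:stein} and \eqref{eq:f}, with $\theta=p+(\lambda-i)/D_i$,
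$$
g(i)-\lambda\Delta f_g(i)=\BE[g(P_\lambda)]+(\lambda-i)f_g(i)=\theta\BE[g(L_i)]+(1-\theta)\BE[g(U_i)].
$$
For $g(j)=-j$ this says $i=\theta\BE[L_i]+(1-\theta)\BE[U_i]$, which forces $\theta\in[0,1]$ because $L_i<i\le U_i$. Hence the weights $\theta$ and $1-\theta$ define a mixture $Y_i$ with mean $i$ that satisfies \eqref{eq:df}. Finally, \eqref{eq:df} and \eqref{eq:poly} for $g(j)=-j^2$ give $\lambda=\BE[Y_i^2]-i^2$.
\end{proof}

We first deduce the uniform Stein factors. Indicator functions belong to $\Lip$, so the bounds \eqref{eq:lip} apply to $f_A$ as well.

\begin{lemma}\label{lem:uniform}
For $g\in\Lip$, $A\subset\N_0$ and $i,j\in\N_0$,
\begin{gather}
|f_g(i)|\le1,\qquad|\Delta f_g(i)|\le1,\qquad|\Delta f_g(i)|\le\frac1{\sqrt\lambda}\ \text{ if } i\ge1,\label{eq:lip}\\
|\Delta f_A(i)|\le\frac1\lambda,\qquad|f_{\{j\}}(i)|\le\frac1\lambda,\qquad|f_A(i)|\le\frac1{\sqrt\lambda}.\label{eq:ind}
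\end{gather}
\end{lemma}

\begin{proof}
Since $|g(L_i)-g(U_i)|\le U_i-L_i$, \eqref{eq:f} gives $|f_g|\le1$, and so $|\Delta f_g(0)|=|f_g(1)|\le1$. For $i\ge1$, \eqref{eq:df} gives
$$
\lambda|\Delta f_g(i)|\le\BE[|Y_i-i|]\le\sqrt\lambda\wedge\lambda,
$$
by the Cauchy--Schwarz inequality and because $|n|\le n^2$ for $n\in\Z$. This proves \eqref{eq:lip}.

The first bound in \eqref{eq:ind} is immediate from \eqref{eq:df}. Next, $f_{\{j\}}$ is non-positive on $\{0,\dots,j\}$ and non-negative on $\{j+1,j+2,\dots\}$ by \eqref{eq:f}, and it is non-increasing on each of these sets by \eqref{eq:df}. Its values therefore lie in the interval $[f_{\{j\}}(j),f_{\{j\}}(j+1)]$, which contains $0$ and has length at most $1/\lambda$. This is the second bound.

For the third bound let $i\in\N$. By \eqref{eq:f} it suffices to show $D_i\ge\sqrt\lambda$. Again by \eqref{eq:f}, the second bound says that $L_i$ and $U_i$ take each value with probability at most $c=D_i/\lambda$. If $V$ is independent of them and uniform on $[0,1]$, then $U_i-i+V$ and $i-L_i-V$ are non-negative and have densities bounded by $c$. Any such random variable $W$ satisfies
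$$
\BE[W]=\int_0^\infty\BP(W>t)\,dt\ge\int_0^{1/c}(1-ct)\,dt=\frac1{2c}.
$$
Adding the two means yields $D_i\ge1/c=\lambda/D_i$, as required.
\end{proof}

For the sets $\{0,\dots,v\}$, the lower tail of $Y_i$ gives more.

\begin{lemma}\label{lem:tail}
For $k,v\in\N_0$ and $i\in\N$,
\begin{align}
\lambda|\Delta f_{\{0\}}(i)|&\le\frac{\lambda}{(k+1)^2}\wedge\frac{k!}{\lambda^k}&&\text{if } i>k,\label{eq:d0}\\
\lambda|\Delta f_{\{0,\dots,v\}}(i)|&\le\frac{v+1}{\lambda}&&\text{if } i>v+1,\label{eq:dv}\\
|f_{\{0\}}(i)|&\le\frac1{\lambda^2}&&\text{if } i\ge2.\label{eq:f0}
\end{align}
\end{lemma}

\begin{proof}
For $i>v$, Lemma \ref{lem:rep} gives
$$
\lambda|\Delta f_{\{0,\dots,v\}}(i)|=\BP(Y_i\le v)\le\BP(L_i\le v)=\frac{\pi_0+\dots+\pi_v}{\pi_0+\dots+\pi_{i-1}}.
$$
This implies \eqref{eq:dv}, because $\pi_j\le\frac{v+1}{\lambda}\pi_{j+1}$ for $j\le v$. For $v=0$ and $i>k$ the ratio is at most $\pi_0/\pi_k=k!/\lambda^k$, while Chebyshev's inequality gives $\BP(Y_i=0)\le\lambda/i^2$. This proves \eqref{eq:d0}. For $i\ge2$ we have $\BP(L_i=0)=\BP(L_i=1)/\lambda$, so $f_{\{0\}}(i)=f_{\{1\}}(i)/\lambda$ by \eqref{eq:f}, and \eqref{eq:f0} follows from \eqref{eq:ind}.
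\end{proof}

The coupling enters only through the following identity.

\begin{proposition}\label{prop:identity}
In the setting of Theorem \ref{thm:main}, every $g\in\Lip$ with $\BE[|g(X)|]<\infty$ satisfies
\begin{equation}\label{eq:identity}
\BE[g(P_\lambda)]-\BE[g(X)]=\lambda\BE[f_g(X+Z+1)-f_g(X+1)]+\sum_{i=0}^\infty q_if_g(i+1).
\end{equation}
\end{proposition}

\begin{proof}
As $f_g$ is bounded, \eqref{eq:stein} shows that $Xf_g(X)$ is integrable and that the left-hand side equals $\BE[Xf_g(X)]-\lambda\BE[f_g(X+1)]$. Multiply \eqref{eq:q} by $f_g(i)$ and sum over $i\in\N$. Since $f_g$ vanishes outside $\N$, this gives
\[
\BE[Xf_g(X)]=\lambda\BE[f_g(X+Z+1)]+\sum_{i=0}^\infty q_if_g(i+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\sum_i|q_i|<\infty$, since otherwise all five bounds are infinite. Summing \eqref{eq:q} then shows $\BE[X]<\infty$, so \eqref{eq:identity} holds for all $g\in\Lip$. Put $M=X-Z_-=X\wedge(X+Z)$. Up to sign, $f_g(X+Z+1)-f_g(X+1)$ is the sum of $\Delta f_g(i)$ over $M<i\le M+|Z|$. Therefore
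\begin{equation}\label{eq:master}
|\BE[g(X)]-\BE[g(P_\lambda)]|\le\BE\Big[|Z|\sup_{i>M}\lambda|\Delta f_g(i)|\Big]+\sum_{i=0}^\infty|q_i|\,|f_g(i+1)|.
\end{equation}
Since $\Delta f_g(i)=0$ for $i<0$, inserting Lemma \ref{lem:uniform} gives \eqref{eq:TV} and \eqref{eq:W1}.

Now assume $\BP(X+Z\ge0)=1$. Then $M\ge0$ almost surely, so the supremum in \eqref{eq:master} involves only $i\ge1$, and \eqref{eq:lip} gives \eqref{eq:W2}.

For \eqref{eq:zero}, take $g=\mathbf 1_{\{0\}}$. Bound the supremum by \eqref{eq:d0} with $k=M\wedge m$. In the series use $|f_{\{0\}}(1)|\le1\wedge\lambda^{-1}$ and $|f_{\{0\}}(i)|\le1\wedge\lambda^{-2}$ for $i\ge2$, which hold by Lemma \ref{lem:uniform} and \eqref{eq:f0}.

For \eqref{eq:cdf}, take $g=\mathbf 1_{\{0,\dots,v\}}$. The supremum is at most $1$ on $\{M\le v\}$ by \eqref{eq:ind}, and at most $(v+1)/\lambda$ on $\{M>v\}$ by \eqref{eq:dv}. In the series use $|f_g|\le1\wedge\lambda^{-1/2}$ from Lemma \ref{lem:uniform}.
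\end{proof}

\begin{remark}
By Lemma \ref{lem:rep}, $f_{\{0\}}$ is non-negative and non-increasing on $\N$. Thus \eqref{eq:identity} also contains the one-sided bounds of \cite[Proposition 2.6]{PS}. Namely, $\BP(X=0)\ge e^{-\lambda}$ if $Z\ge0$ and all $q_i\le0$, while $\BP(X=0)\le e^{-\lambda}$ if $-X\le Z\le0$ almost surely and all $q_i\ge0$.
\end{remark}

\end{document}
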